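\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\rr}{\rho_\mathrm{ref}}
\newcommand{\Es}{E_\mathrm{str}}
\newcommand{\Ep}{E_\mathrm{pot}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{A short proof of the existence of ground states\\
for self-gravitating elastic bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calogero and Leonori proved that the energy of a self-gravitating polyconvex
body has minimizers, both for a free body and for prescribed boundary values,
and that the minimizers satisfy the Eulerian equilibrium equations. We give a
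short proof of these theorems which treats the two problems together. Apart
from textbook analysis it uses only the area formula. In particular it needs
no degree theory, no theory of mappings of finite distortion and no
Hardy--Littlewood--Sobolev inequality.
\end{abstract}

\section{Introduction}

A body with mass density $\rho$ and Cauchy stress $\sigma$ is at rest in its
own Newtonian field when
\begin{equation}\label{equilibrium}
\mathrm{Div}\,\sigma=\rho\nabla V,\qquad
V(x)=-\int_{\R^3}\frac{\rho(y)}{|x-y|}\,dy .
\end{equation}
For elastic matter, solutions near a relaxed state were found by Beig and
Schmidt~\cite{BS} with the implicit function theorem; see~\cite{ABS} for the
relativistic problem. Calogero and Leonori~\cite{CL} removed the smallness
restriction. They describe the body by a deformation $\psi$ of a reference
domain $\B$, with reference density $\rr$ and stored energy $w$, and minimize
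$I=\Es+\Ep$, where
\begin{equation}\label{energy}
\Es[\psi]=\int_\B\rr\,w(X,\nabla\psi)\,dX,\qquad
\Ep[\psi]=-\frac12\int_\B\int_\B
\frac{\rr(X)\rr(Y)}{|\psi(X)-\psi(Y)|}\,dX\,dY .
\end{equation}
They do so in a class $\A^{(1)}$ of a.e.\ injective maps with given center of
mass, and in a class $\A^{(2)}$ of maps with given boundary values. Their main
theorem is that the minimum is attained in both classes. Their second theorem
is that minimizers yield weak solutions of~\eqref{equilibrium}.

We know of no proof of these results other than that of~\cite{CL}. It uses
Ball's global invertibility theorem~\cite{Ball81} for $\A^{(2)}$. For
$\A^{(1)}$ it uses an open mapping theorem for maps of finite distortion
(cf.~\cite{MV}) and the limiting argument of Ciarlet and Ne\v{c}as~\cite{CN}.
The gravitational term is controlled by the Hardy--Littlewood--Sobolev
inequality. We also use the direct method, but all these tools are replaced by
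three elementary observations.
\begin{enumerate}
\item For both classes, the existence proof needs injectivity only in the form
\begin{equation}\label{volume}
\int_\B f(\psi)\det\nabla\psi\,dX\le\int_{\R^3}f\,dx\qquad(f\ge0).
\end{equation}
This inequality passes to weak limits at once, and in $\A^{(2)}$ it follows
from an integration by parts.
\item A pointwise inequality reduces the gravitational estimate
to~\eqref{volume}. The resulting bound gives coercivity, convergence of $\Ep$
and integrability of the force.
\item Every test function on $\B$ is a \emph{continuous} function of $\psi$,
by the inequalities of H\"older and Morrey. This shows that $\psi$ is open and
one-to-one, which is needed only for the second theorem.
\end{enumerate}
Moreover, one family of variations gives both the equilibrium equations and
the virial identity.

Several ingredients are borrowed. Inequality~\eqref{volume} is a form of the
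Ciarlet--Ne\v{c}as condition, and conditions of this type occur in the theory
of weak diffeomorphisms of Giaquinta, Modica and Sou\v{c}ek~\cite{GMS}. The
weak continuity of minors and the semicontinuity of $\Es$ are
classical~\cite{Ball77}, and the variation of $\Es$ is Ball's~\cite{Ball02};
we include their proofs. Pushing test functions forward is a standard device
for quasiregular maps~\cite[Ch.~14]{HKM}, and the Sobolev regularity of
inverse deformations is studied in~\cite{Ball81,Sv,HM}. Interior injectivity
under distortion hypotheses is also known, see~\cite{GKMS,Kr} and the recent
preprint~\cite{DS}, where it is reached through degree theory or open mapping
theorems. Our contribution is the short route to the results of~\cite{CL}.
They are stated in Section~\ref{prelim} and proved in Section~\ref{proofs}.

\section{Preliminaries and main results}\label{prelim}

Let $\B\subset\R^3$ be a non-empty, bounded, connected open set with Lipschitz
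boundary, and let $\rr\in L^\infty(\B)$ have positive essential infimum. We
write $\mathbb{M}^3$ for the real $3\times3$ matrices, $\mathbb{M}^3_+$ for
those with positive determinant, and $A:B=\tr(AB^T)$. The stored energy
$w:\B\times\mathbb{M}^3_+\to[0,\infty)$ satisfies the following hypotheses.
\begin{itemize}
\item[(w1)] For a.e.\ $X$ we have $w(X,F)=\hat w(X,F,\Cof F,\det F)$, with
$\hat w(X,\cdot)$ real valued and convex on
$\mathbb{M}^3\times\mathbb{M}^3\times(0,\infty)$.
\item[(w2)] $\hat w$ is measurable in $X$.
\item[(w3)] There are $p>3$, $q>3$, $s>2q/(q-3)$, $\alpha>0$ and
$h\in L^1(\B)$ such that, for a.e.\ $X$ and all $F$,
\[
w(X,F)\ge\alpha\big(|F|^p+|\Cof F|^q+(\det F)^{-s}\big)+h(X).
\]
\end{itemize}
Hypothesis (w3) is the one made in~\cite{CL} for $\A^{(2)}$. For $\A^{(1)}$
the same inequality is assumed there with $p>6$, $q\ge p/(p-1)$ and
$s>2p/(p-6)$. Since $|\Cof F|\le C|F|^2$, that assumption implies (w3) with
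the same $p$ and $s$, with $q=p/2$, and with a smaller $\alpha$. Thus (w3)
covers both cases. Note that $s>2$.

Elements of $W^{1,p}(\B)$ are taken to be continuous on $\overline\B$. The
components of $\psi$ are $\psi^1,\psi^2,\psi^3$, and $J_\psi=\det\nabla\psi$.
The constant $C$ may change from line to line.

\subsubsection*{The spaces $\A^{(1)}$ and $\A^{(2)}$}

Let $N_\psi(x)$ be the number of points $X\in\B$ with $\psi(X)=x$, and set
\[
\E=\{\psi\in W^{1,p}(\B;\R^3):J_\psi>0\text{ a.e.},\ \Es[\psi]<\infty\},
\qquad \A=\{\psi\in\E:N_\psi\le1\text{ a.e.}\}.
\]
By (w3),
\begin{equation}\label{coercive}
\int_\B\big(|\nabla\psi|^p+|\Cof\nabla\psi|^q+J_\psi^{-s}\big)\,dX
\le C(1+\Es[\psi]),\qquad\psi\in\E .
\end{equation}
Fix $a\in\R^3$ and a map $\zeta\in\E$ that is one-to-one on $\overline\B$. The
classes of~\cite{CL} are
\[
\A^{(1)}=\Big\{\psi\in\A:\int_\B\rr\,\psi\,dX=a\Big\},\qquad
\A^{(2)}=\{\psi\in\E:\psi=\zeta\text{ on }\partial\B\}.
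\]
As in~\cite{CL}, we take them to be non-empty: $\zeta\in\A^{(2)}$, and
$\A^{(1)}$ contains a translation under the usual normalization
$w(X,\mathbb{I})=0$. The further assumption in~\cite{CL} that $\zeta(\B)$ has
Lipschitz boundary will not be used.

We quote the area formula~\cite{MM,Ha}: a continuous $W^{1,p}$ map from an
open subset of $\R^3$ to $\R^3$, with $p>3$, sends null sets to null sets and
satisfies
\[
\int g\,|J_\psi|\,dX=\int_{\R^3}\sum_{\psi(X)=x}g(X)\,dx
\]
for measurable $g\ge0$, hence also whenever $gJ_\psi$ is integrable. For
$\psi\in\E$ this gives
\begin{equation}\label{area}
\int_\B f(\psi)J_\psi\,dX=\int_{\R^3}f\,N_\psi\,dx,\qquad f\ge0\text{ Borel}.
\end{equation}
In particular $N_\psi\in L^1$ and, since $J_\psi>0$ a.e., \emph{preimages of
null sets are null}. For $\psi\in\A$ the inverse $\psi^{-1}$ is defined a.e.\
on $\psi(\B)$, and the area formula reads
\begin{equation}\label{change}
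\int_\B g\,J_\psi\,dX=\int_{\psi(\B)}g\circ\psi^{-1}\,dx .
\end{equation}

For scalar functions put $[f,g,k]=\nabla f\cdot(\nabla g\times\nabla k)$. This
expression is trilinear and alternating, and for $f,g,k\in W^{1,p}(\B)$
\begin{equation}\label{null}
\int_\B[f,g,k]\,dX=0\qquad\text{if one of $f,g,k$ vanishes on }\partial\B .
\end{equation}
Indeed, for $f\in C_c^\infty(\B)$ and smooth $g,k$ this is
$\mathrm{div}(\nabla g\times\nabla k)=0$, and the general case follows by
density because $p>3$. Replacing $f$ with $uf$ we obtain
\begin{equation}\label{parts}
\int_\B u\,[f,g,k]\,dX=-\int_\B f\,[u,g,k]\,dX,\qquad
u\in C_c^\infty(\B),\quad f,g,k\in W^{1,p}(\B).
\end{equation}

\begin{Lemma}\label{inj}
\begin{itemize}
\item[\rm(i)] A map $\psi\in\E$ belongs to $\A$ if and only if
\eqref{volume} holds for all $0\le f\in C_c^\infty(\R^3)$. It then holds for
all Borel $f\ge0$.
\item[\rm(ii)] If $\psi\in\A^{(2)}$, then $N_\psi=N_\zeta$ a.e. Hence
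$\A^{(2)}\subset\A$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) is immediate from~\eqref{area}. For (ii), let $f\in C_c^\infty(\R^3)$
and choose a smooth $G$ with $\partial_1G=f$. By the chain rule,
and by~\eqref{null} applied to one entry at a time,
\[
\int_\B f(\psi)J_\psi\,dX=\int_\B[G(\psi),\psi^2,\psi^3]\,dX
=\int_\B[G(\zeta),\zeta^2,\zeta^3]\,dX=\int_\B f(\zeta)J_\zeta\,dX .
\]
Now apply~\eqref{area}.
\end{proof}

The next lemma describes the deformed body. It plays no role in the proof of
Theorem~\ref{existence}.

\begin{Lemma}\label{top}
Every $\psi\in\A$ is open and one-to-one on $\B$. The set $\Omega=\psi(\B)$ is
bounded, open and connected, and $\partial\Omega=\psi(\partial\B)$ is a null
set. If $\psi\in\A^{(2)}$, then $\Omega=\zeta(\B)$.
\end{Lemma}

\begin{proof}
Given $u\in C_c^\infty(\B)$, let $v=u\circ\psi^{-1}$ a.e.\ on $\Omega$ and
$v=0$ elsewhere. For $\phi\in C_c^\infty(\R^3)$, \eqref{change}
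and~\eqref{parts} give
\[
\int_{\R^3}v\,\partial_1\phi\,dx=\int_\B u\,[\phi(\psi),\psi^2,\psi^3]\,dX
=-\int_\B\phi(\psi)\,[u,\psi^2,\psi^3]\,dX ,
\]
and similarly for $\partial_2,\partial_3$. Here $\nabla\psi^2\times\nabla\psi^3$
is a row of $\Cof\nabla\psi$. Define $m>1$ by
$\frac1m+\frac1q+\frac1{ms}=1$. The condition $s>2q/(q-3)$ says exactly that
$m<3/2$. By H\"older's inequality, \eqref{volume} and~\eqref{coercive},
\[
\Big|\int_{\R^3}v\,\partial_j\phi\,dx\Big|
\le C\,\|\phi(\psi)J_\psi^{1/m}\|_{L^m}\,\|\Cof\nabla\psi\|_{L^q}\,
\|J_\psi^{-1/m}\|_{L^{ms}}\le C\|\phi\|_{L^m(\R^3)},
\]
with $C$ independent of $\phi$. Since $v$ is bounded and vanishes off the
compact set $\psi(\supp u)$, we get $v\in W^{1,m'}(\R^3)$ with
$m'=m/(m-1)>3$. By Morrey's theorem we may take $v$ continuous. As preimages
of null sets are null, we still have $v\circ\psi=u$ a.e. By continuity,
\[
v\circ\psi=u\ \text{ on }\overline\B,\qquad
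v=0\ \text{ outside }\psi(\supp u).
\]

Now let $X\in U$, with $U\subset\B$ open, and choose $u\in C_c^\infty(U)$ with
$u(X)=1$. Then $\{v\ne0\}$ is an open neighborhood of $\psi(X)$ which lies in
$\psi(U)$ and does not meet $\psi(\overline\B\setminus U)$. Since $U$ is
arbitrary, $\psi$ is open on $\B$, and $\psi(X)\ne\psi(Y)$ for every
$Y\in\overline\B\setminus\{X\}$. Therefore
$\partial\Omega=\psi(\overline\B)\setminus\Omega=\psi(\partial\B)$. This set
is null because $\partial\B$ is null and $\psi$ extends to a $W^{1,p}$ map on
$\R^3$. Boundedness and connectedness follow from continuity.

If $\psi\in\A^{(2)}$, the open sets $\Omega$ and $\zeta(\B)$ differ by a null
set by Lemma~\ref{inj}(ii), so they have the same closure. They also have the
same boundary $\zeta(\partial\B)$, so they coincide.
\end{proof}

\subsubsection*{Main results}

The spatial density of $\psi\in\A$ is $\rho=(\rr/J_\psi)\circ\psi^{-1}$. The
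following is Theorem~1 of~\cite{CL}.

\begin{Theorem}\label{existence}
Assume {\rm(w1)--(w3)} and let $i\in\{1,2\}$. Then $I$ attains its infimum over
$\A^{(i)}$. The spatial density of any minimizer $\psi$ belongs to
$L^\gamma(\psi(\B))$ for $1\le\gamma\le1+s$.
\end{Theorem}

The equilibrium equations require one more hypothesis.
\begin{itemize}
\item[(w4)] $w(X,\cdot)$ is $C^1$, and
$T(X,F)=\frac{\partial w}{\partial F}(X,F)\,F^T$ satisfies
$|T(X,F)|\le K(1+w(X,F))$ for a constant $K$.
\end{itemize}
The Cauchy stress of $\psi$ is
$\sigma=\big(\rr\,T(\cdot,\nabla\psi)/J_\psi\big)\circ\psi^{-1}$. The following
is Theorem~2 of~\cite{CL}.

\begin{Theorem}\label{equations}
Assume {\rm(w1)--(w4)}. Let $\psi$ minimize $I$ over $\A^{(i)}$ and let
$\Omega=\psi(\B)$. Then $\sigma\in L^1(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\sigma:\nabla\eta\,dx
=-\int_\Omega\int_\Omega\frac{\rho(x)\rho(y)}{|x-y|^3}\,(x-y)\cdot\eta(x)\,dx\,dy
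\end{equation}
for all $\eta\in C_c^1(\R^3;\R^3)$ if $i=1$, and for all
$\eta\in C^1(\overline\Omega;\R^3)$ vanishing on $\partial\Omega$ if $i=2$. For
$i=1$ we also have the virial identity
\begin{equation}\label{virial}
\int_\Omega\tr\sigma\,dx
=-\frac12\int_\Omega\int_\Omega\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy=\Ep[\psi].
\end{equation}
\end{Theorem}

The middle term of~\eqref{virial} is the quantity called $e_\mathrm{pot}$
in~\cite{CL}. The factor $-\frac12$ is missing from its definition in the arXiv
version, but is forced by the identity $e_\mathrm{pot}=\Ep$ stated there.

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{existence}}

Write $\Theta_\psi(X,Y)=|\psi(X)-\psi(Y)|^{-1}$.

\begin{Lemma}\label{gravity}
There is $C$ such that $\|\Theta_\psi\|_{L^2(\B\times\B)}^2\le C(1+\Es[\psi])$
for all $\psi\in\A$.
\end{Lemma}

\begin{proof}
For all numbers $r,J>0$,
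\[
r^{-2}\le1+J^{-s}+J\,r^{-2-2/s}\,\mathbf{1}_{\{r<1\}},
\]
because $r^{-2}>J^{-s}$ implies $Jr^{-2/s}>1$. Fix $X$, take $J=J_\psi(Y)$ and
$r=|\psi(X)-\psi(Y)|$, both positive for a.e.\ $Y$, and integrate in $Y$.
By~\eqref{volume},
\[
\int_\B\Theta_\psi(X,Y)^2\,dY\le\int_\B(1+J_\psi^{-s})\,dY
+\int_{|z|<1}|z|^{-2-2/s}\,dz .
\]
The last integral is finite since $s>2$. Integrate in $X$ and
use~\eqref{coercive}.
\end{proof}

\emph{Compactness.} Recall that $\A^{(i)}\subset\A$. Lemma~\ref{gravity} and the
Cauchy--Schwarz inequality give $|\Ep|\le C(1+\Es)^{1/2}$ on $\A$, so
$I\ge\frac12\Es-C$. Hence the infimum is finite, and there is a minimizing
sequence $\psi_n\in\A^{(i)}$ with $\Es[\psi_n]\to\ell<\infty$.
By~\eqref{coercive} and Morrey's inequality the oscillations of the $\psi_n$
are bounded, and either side condition then bounds $\sup|\psi_n|$. Along a
subsequence, therefore, $\psi_n\to\psi$ weakly in $W^{1,p}$ and uniformly on
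$\overline\B$.

The entries of $\Cof\nabla\psi$ have the form $[\psi^j,\psi^k,X^l]$.
By~\eqref{parts}, for $u\in C_c^\infty(\B)$,
\[
\int_\B u\,[\psi_n^j,\psi_n^k,X^l]=-\int_\B\psi_n^j\,[u,\psi_n^k,X^l],
\qquad
\int_\B u\,J_{\psi_n}=-\int_\B\psi_n^1\,[u,\psi_n^2,\psi_n^3].
\]
The first right-hand side pairs a uniformly convergent sequence with a weakly
convergent one. Since the cofactors are bounded in $L^{p/2}$, they converge
weakly to $\Cof\nabla\psi$. The same reasoning now applies to the second
identity. Thus
\[
\xi_n:=(\nabla\psi_n,\Cof\nabla\psi_n,J_{\psi_n})\rightharpoonup
\xi:=(\nabla\psi,\Cof\nabla\psi,J_\psi)\qquad\text{in }L^{p/3}(\B).
\]

\emph{The strain energy.} By Mazur's lemma there are finite convex combinations
$\tilde\xi_n=\sum_{k\ge n}\lambda_{nk}\xi_k$ which converge to $\xi$ in
$L^{p/3}$ and, after extraction, a.e. Let $\tilde J_n>0$ be the last component
of $\tilde\xi_n$, and put
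\[
W_n=\sum_{k\ge n}\lambda_{nk}\,w(\cdot,\nabla\psi_k)\ge0,\qquad
W=\liminf_{n\to\infty}W_n .
\]
Fatou's lemma gives $\int_\B\rr W\le\ell$, so $W<\infty$ a.e. By (w3), (w1) and
convexity,
\[
W_n\ge\alpha\tilde J_n^{-s}+h,\qquad W_n\ge\hat w(\cdot,\tilde\xi_n).
\]
The first inequality shows that $J_\psi>0$ a.e. So for a.e.\ $X$ the point
$\xi(X)$ lies in the open set on which $\hat w(X,\cdot)$ is convex, hence
continuous. The second inequality then gives $W\ge w(\cdot,\nabla\psi)$ a.e.
Therefore $\psi\in\E$ and $\Es[\psi]\le\ell$.

\emph{Admissibility.} For $0\le f\in C_c^\infty(\R^3)$ we have
$f(\psi_n)\to f(\psi)$ uniformly and $J_{\psi_n}\rightharpoonup J_\psi$. Hence
$\psi$ inherits~\eqref{volume}, and $\psi\in\A$ by Lemma~\ref{inj}(i). Both
side conditions are preserved by uniform convergence, so $\psi\in\A^{(i)}$.

\emph{The potential energy.} We have $\Theta_{\psi_n}\to\Theta_\psi$ wherever
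$\psi(X)\ne\psi(Y)$, that is, a.e. The sequence is bounded in $L^2$ by
Lemma~\ref{gravity}, so it converges in $L^1(\B\times\B)$ by Vitali's theorem.
Thus $\Ep[\psi_n]\to\Ep[\psi]$ and $I[\psi]\le\lim I[\psi_n]$, so $\psi$ is a
minimizer.

Finally, for any $\psi\in\A$ and $1\le\gamma\le1+s$, \eqref{change}
and~\eqref{coercive} give
\[
\int_{\psi(\B)}\rho^\gamma\,dx=\int_\B\rr^\gamma\,J_\psi^{1-\gamma}\,dX
\le C\int_\B(1+J_\psi^{-s})\,dX<\infty. \tag*{\qedsymbol}
\]

\subsection{Proof of Theorem~\ref{equations}}

By~\eqref{change} and (w4),
$\int_\Omega|\sigma|\,dx\le K\int_\B\rr\,(1+w(X,\nabla\psi))\,dX<\infty$.

Let $\eta:\R^3\to\R^3$ be $L$-Lipschitz, $L>0$, and of class $C^1$ on the open
set $\Omega$. If $i=2$, assume also that $\eta=0$ outside $\Omega$. This covers
all test fields in the theorem. Indeed, if $\eta\in C^1(\overline\Omega)$
vanishes on $\partial\Omega$, its extension by zero is Lipschitz: split a
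segment at its first and last points outside $\Omega$, if there are any, and
apply the mean value inequality to the end pieces.

For $|t|\le1/(2L)$ set
\[
\psi_t=\psi+t\,\eta(\psi),\qquad\text{so that}\qquad
\nabla\psi_t=(\mathbb{I}+tA)\nabla\psi,\quad A=(\nabla\eta)\circ\psi .
\]
The map $\mathrm{id}+t\eta$ is one-to-one, and $tA$ has operator norm at most
$\frac12$. Hence $\psi_t\in W^{1,p}$ is one-to-one on $\B$ and $J_{\psi_t}>0$
a.e.

For fixed $X$, the function $\omega(t)=w(X,\nabla\psi_t(X))$ satisfies
\[
\omega'(t)=T(X,\nabla\psi_t):\big(A(\mathbb{I}+tA)^{-1}\big).
\]
By (w4), $|\omega'|\le C(1+\omega)$ with $C$ independent of $X$. Gr\"onwall's
inequality then bounds $\omega(t)$ and $|\omega'(t)|$ by $C(1+\omega(0))$,
which is integrable over $\B$. Thus $\psi_t\in\A$, and by dominated convergence
and~\eqref{change},
\[
\frac{d}{dt}\Big|_{t=0}\Es[\psi_t]=\int_\B\rr\,T(X,\nabla\psi):A\,dX
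=\int_\Omega\sigma:\nabla\eta\,dx .
\]
Next, $\Theta_{\psi_t}=|z+tb|^{-1}$, where $z=\psi(X)-\psi(Y)$ and
$b=\eta(\psi(X))-\eta(\psi(Y))$. Since $|b|\le L|z|$, the $t$-derivative of
$\Theta_{\psi_t}$ is bounded by the integrable function $4L\Theta_\psi$. At
$t=0$ it equals $-z\cdot b/|z|^3$. So $\Ep[\psi_t]$ too may be differentiated
under the integral sign.

If $i=2$, then $\psi_t\in\A^{(2)}$, because $\psi(\partial\B)=\partial\Omega$.
If $i=1$, a translate of $\psi_t$ lies in $\A^{(1)}$, and translations do not
change $I$. In both cases $I[\psi_t]$ is minimal at $t=0$. Setting its
derivative equal to zero and using~\eqref{change}, we find
\begin{equation}\label{symmetric}
\int_\Omega\sigma:\nabla\eta\,dx=-\frac12\int_\Omega\int_\Omega
\rho(x)\rho(y)\,\frac{(x-y)\cdot(\eta(x)-\eta(y))}{|x-y|^3}\,dx\,dy .
\end{equation}
By Lemma~\ref{gravity}, $\rho(x)\rho(y)|x-y|^{-2}$ is integrable on
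$\Omega\times\Omega$. We may therefore separate the terms containing $\eta(x)$
and $\eta(y)$ and exchange $x$ and $y$ in the latter, which gives~\eqref{weak}.
For $i=1$ the choice $\eta(x)=x$ is allowed, and it turns~\eqref{symmetric}
into~\eqref{virial}. \qed

\end{document}
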